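# Factorization homology of free adjoint completions over the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Francis computed the factorization homology over the circle of the walking adjunction and used it to construct circle-invariant traces. We carry out the computation for the $(\infty,2)$-category obtained by freely adjoining right adjoints to an arbitrary $\infty$-category, and we determine all its mapping spaces. Their theorem is the case of a single arrow. We deduce that every $(\infty,2)$-category carries a circle-equivariant trace that is coherently functorial in left adjoints, and that this trace is unique up to a contractible choice.

## 1. Introduction

The factorization homology $\int_{S^1}\mathcal B$ of an $(\infty,2)$-category $\mathcal B$ is an $\infty$-category with an action of the circle group $\mathbb T$. Each $1$-endomorphism $f$ defines an object $\langle f\rangle$ of it.

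Let $\mathcal B^L$ be the $\infty$-category of objects and left adjoint $1$-morphisms of $\mathcal B$. The functor $\mathcal B\mapsto\mathcal B^L$ has a left adjoint $C\mapsto\mathrm{Adj}(C)$. Thus $\mathrm{Adj}([1])$ is the walking adjunction, and $\mathrm{Adj}(B\mathbb N)$ is the delooping of the walking dual $\mathsf{Dual}$.

### Previous results

Ayala and Francis [AF, Theorem 1.1] proved that
$$\int_{S^1}\mathrm{Adj}([1])\simeq\Lambda_\infty^{\triangleleft\triangleright},$$
the paracyclic category with an initial and a terminal object adjoined. They deduced a $\mathbb T$-invariant trace $\mathrm{HH}(\underline{\mathrm{End}}\,V)\to\mathbb 1$ for a dualizable object $V$, and the Toën–Vezzosi conjecture on invariant traces. They construct a functor into $\int_{S^1}\mathsf{Dual}$ but do not compute its target.

Hess and Rasekh [HR] proved the bicategorical version of this calculation and deduced uniqueness of the Euler characteristic of one adjunction. For an $\infty$-groupoid $C$, the answer is classically the free loop space. I know of no earlier calculation for other connected $C$.

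In symmetric monoidal higher categories, invariance, functoriality and uniqueness of traces are studied in [TV, HSS, St] using the cobordism hypothesis. Traces in ordinary bicategories are developed in [PS]. Models for $\mathrm{Adj}(C)$ itself are due to Dawson–Paré–Pronk [DPP] for ordinary $2$-categories, and to Riva–Rovelli [RR] and Abellán [Ab] in general.

### New results

A *cyclic word* $J$ in the signs $\pm$ determines a quiver on the circle, whose arrows point forwards or backwards according to the signs. Let $Z_J$ be the free category on this quiver, and put $Z_\emptyset=S^1$. Cyclic words form a category $\mathcal W_\circ$, defined in §2. Its morphisms act on diagrams by inserting identities and composing consecutive arrows.

**Theorem A.** For every $\infty$-category $C$ there is a $\mathbb T$-equivariant equivalence, natural in $C$,
$$\int_{S^1}\mathrm{Adj}(C)\ \simeq\ L(C):=\operatorname*{colim}_{J\in\mathcal W_\circ}\mathrm{Fun}(Z_J,C).$$

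The next theorem evaluates this colimit. Let $\Gamma$ be the poset $\frac12\mathbb Z$ with relations $i\pm\frac12\prec i$ for $i\in\mathbb Z$. Call integers *peaks* and the other elements *valleys*. An *$m$-crown* in $C$ is a functor $\Gamma/m\mathbb Z\to C$, where the quotient is the homotopy quotient and $m\ge1$.

Let $\Lambda(m,n)$ be the set of nondecreasing maps $\alpha:\mathbb Z\to\mathbb Z$ with $\alpha(i+m)=\alpha(i)+n$, ordered pointwise. For $\alpha\le\beta$ put
$$R(\alpha,\beta)=\{(p,q):\alpha(\lfloor p\rfloor)\le q\le\beta(\lceil p\rceil)\}\subset\Gamma^{op}\times\Gamma .$$
The group $\mathbb Z$ acts on this poset by translation by $(m,n)$.

**Theorem B.** Every object of $\int_{S^1}\mathrm{Adj}(C)$ is represented by a crown. For an $m$-crown $X$ and an $n$-crown $Y$,
$$\mathrm{Map}(X,Y)\ \simeq\ \operatorname*{colim}_{\alpha\le\beta\text{ in }\Lambda(m,n)}\Big(\lim_{(p,q)\in R(\alpha,\beta)}\mathrm{Map}_C(X_p,Y_q)\Big)^{h\mathbb Z}.$$
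The intervals $[\alpha,\beta]$ are ordered by reverse inclusion, and the transition maps are restrictions. Moreover, the functor $\mathrm{Fun}(S^1,C)\to\int_{S^1}\mathrm{Adj}(C)$ given by the empty word is fully faithful.

In §6 we recover the Ayala–Francis theorem and compute $\int_{S^1}\mathsf{Dual}$. We also show that the mapping spaces can have higher homotopy even when $C$ is an ordinary category.

**Theorem C.** Let $\mathcal B$ range over all $(\infty,2)$-categories.

1. The canonical map $\mathrm{Map}(S^1,\mathcal B^\simeq)\simeq\int_{S^1}\mathcal B^\simeq\to\int_{S^1}\mathcal B$ extends to a natural $\mathbb T$-equivariant functor
$$\mathrm{tr}:\mathrm{Fun}(S^1,\mathcal B^L)\longrightarrow\int_{S^1}\mathcal B .$$
The space of natural extensions is contractible, with or without equivariance.
2. The space of all natural transformations $\mathcal B^L\to\int_{S^1}\mathcal B$ is contractible. The unique one sends a left adjoint $f:x\to y$ to
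$$\langle 1_x\rangle\xrightarrow{\ \eta\ }\langle f^Rf\rangle\simeq\langle ff^R\rangle\xrightarrow{\ \epsilon\ }\langle 1_y\rangle .$$

The proofs use neither the calculation of [AF] nor the cobordism hypothesis.

## 2. Preliminaries

Colimits of categories are taken in the $\infty$-category $\mathrm{Cat}$ of $\infty$-categories. We write $\mathcal S$ for spaces and use the following standard facts.

**(F1)** A functor $u:A\to B$ is final if and only if every comma category $b/u$ is weakly contractible. Right adjoints are final, and so are cartesian fibrations with weakly contractible fibres [HTT, §4.1.3].

**(F2)** Unstraightening $\mathrm{Fun}(K,\mathrm{Cat})\to\mathrm{Cat}_{/K}$ preserves colimits, because it is a weighted colimit [GHN]. Hence a colimit of cocartesian fibrations along functors preserving cocartesian arrows is a cocartesian fibration. It is computed fibrewise, and the structure functors preserve cocartesian arrows. The dual statement holds for cartesian fibrations. In particular, base change along a map of spaces preserves colimits.

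**(F3)** The functor $C\to\mathrm{Adj}(C)$ is essentially surjective. Restriction and unstraightening identify $2$-functors $\mathrm{Adj}(C)\to\mathrm{Cat}$ with *bifibrations* over $C$. These are the functors that are both cartesian and cocartesian fibrations, and their morphisms preserve both kinds of arrows. See [RV] and [Ab, §1].

### Words

A *word* is a finite linear order whose elements, called letters, carry signs. A *paracyclic set* is a linear order isomorphic to $\mathbb Z$, with an automorphism $\tau$ satisfying $\tau(i)>i$. A *cyclic word* is either empty or a paracyclic set with $\tau$-invariant signs. Morphisms are nondecreasing maps preserving the given structure. This defines categories $\mathcal W$, $\Lambda_\infty$ and $\mathcal W_\circ$. The first is the indexing category for Dwyer–Kan hammocks [DK].

A *cut* of a word $w$ is an initial segment. Let $Z_w$ be the poset of cuts, where $c\preceq c'$ means that all letters of $c'\setminus c$ are positive and all letters of $c\setminus c'$ are negative. It is the free category on a zigzag with one arrow for each letter. Inverse image makes $Z_w$ contravariant in $w$, and concatenation of words corresponds to gluing at an endpoint.

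For a nonempty cyclic word $J$, define $\widetilde Z_J$ in the same way using nonempty proper initial segments. Put $\widetilde Z_\emptyset=*$. Set
$$Z_J=(\widetilde Z_J)_{h\mathbb Z},\qquad G(J)=\mathrm{Fun}(Z_J,C)=\mathrm{Fun}(\widetilde Z_J,C)^{h\mathbb Z}.$$
A morphism $\theta:J\to K$ induces $\theta_*:G(J)\to G(K)$. If $\theta$ is injective, then $Z_K\to Z_J$ is the localization at the new arrows, so $\theta_*$ is fully faithful.

Let $\mathcal W_{*+},\mathcal W_{*-},\mathcal W_{-*},\mathcal W_{-+}$ be the categories of words whose first or last letters have the indicated signs, with maps preserving those end letters. Their forgetful functors to $\mathcal W$ have left adjoints, given by adjoining the end letters. They are therefore final.

**Lemma 1.** For $w\in\mathcal W_{*+}$, evaluation at the last cut is a cocartesian fibration $\mathrm{Fun}(Z_w,C)\to C$. Its cocartesian arrows are the transformations invertible at all other cuts, and morphisms of $\mathcal W_{*+}$ preserve them.

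The same holds for $\mathcal W_{*-}$ with "cartesian", and for $\mathcal W_{-+}$ with evaluation at both ends and "cocartesian". These statements persist if we fix the value, or require invertibility, at some of the other cuts.

*Proof.* The lifts are obtained by composing the outer arrows with the given morphisms, as for an arrow category. A map preserving an end letter pulls back cuts other than the corresponding end cut to cuts of the same kind. ∎

### Factorization homology

We present an $(\infty,2)$-category by a Segal object $\mathcal B_\bullet$ in $\mathrm{Cat}$ with $\mathcal B_0$ a space. For $I\in\Lambda_\infty$ with $n$ orbits, let $I^\vee$ be its set of cuts ordered by inclusion, and put
$$\mathcal B(I)=\Big(\lim_{[k]\to I^\vee}\mathcal B_k\Big)^{h\mathbb Z}\simeq\mathcal B_n\times_{\mathcal B_0\times\mathcal B_0}\mathcal B_0 .$$
Then $\int_{S^1}\mathcal B=\operatorname{colim}_{I}\mathcal B(I)$. Restriction along the standard final functor $\Delta^{op}\to\Lambda_\infty$ gives the cyclic bar construction [AF, Appendices A and B]. By the usual invariance of that construction under fully faithful, essentially surjective functors, Rezk completion does not change it.

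The automorphisms $\tau$ define actions of $\mathbb T=B\mathbb Z$ on $\Lambda_\infty$ and $\mathcal W_\circ$. The functor $(-)^{h\mathbb Z}:\mathrm{Fun}(B\mathbb Z,\mathrm{Cat})\to\mathrm{Cat}$ is invariant under translation of $B\mathbb Z$. This gives the following principle.

**(E)** Suppose a diagram, or a map of diagrams, is constructed on underlying ordered sets without using $\tau$, and is then followed by $(-)^{h\mathbb Z}$. Then it is $\mathbb T$-invariant, so its colimit is $\mathbb T$-equivariant.

This produces the usual action on $\int_{S^1}\mathcal B$ and defines the action on $L(C)$. The empty word is fixed, so $\mathrm{Fun}(S^1,C)\to L(C)$ is equivariant for rotation.

## 3. A model for the adjoint completion

This section gives a variant of the models in [RR, Ab] that is suited to gluing around a circle. The use of free bifibrations follows the strategy of [Ab].

Let $F(w_1|\cdots|w_n)\subset\mathrm{Fun}(Z_{w_1\cdots w_n},C)$ be the wide subcategory of transformations invertible at the $n+1$ cuts bounding the words $w_i$. Put
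$$\mathcal H_n=\operatorname*{colim}_{\mathcal W^n}F(w_1|\cdots|w_n).$$
Restriction of diagrams makes $F$ a functor on the Grothendieck construction of the bar construction $[n]\mapsto\mathcal W^n$. Thus $\mathcal H_\bullet$ is a simplicial object, with $\mathcal H_0=C^\simeq$.

Products in $\mathrm{Cat}$ preserve colimits in each variable. So by (F2), the fibre of $\mathcal H_n$ over $(x_0,\dots,x_n)$ is $\prod_i\mathcal H(x_{i-1},x_i)$, where
$$\mathcal H(x,y)=\operatorname*{colim}_{w\in\mathcal W}\mathrm{Fun}(Z_w,C)_{x,y}.$$
Subscripts denote prescribed values at the ends. Hence $\mathcal H$ is a Segal object.

The word $(+)$ is a monoid in $\mathcal W$. The resulting simplicial object $F(+|\cdots|+)$ is the Rezk nerve $C_\bullet$, so we obtain a functor $j:C\to\mathcal H$.

**Proposition 2.** The functor $j$ induces a natural equivalence from $\mathrm{Adj}(C)$ to the completion of $\mathcal H$.

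*Proof.* **Step 1: adjoints.** Let $f:x\to y$. We denote zigzags built from $f$ and identities by their vertices. Take as unit $(x,x,x)\to(x,y,x)$ on the word $+-$, and as counit $(y,x,y)\to(y,y,y)$ on $-+$. One triangle composite is
$$(x,x,x,y)\to(x,y,x,y)\to(x,y,y,y)$$
on $+-+$. It comes from $(x,x,y)\to(x,y,y)$ on $++$, which maps to an identity on $+$. It is therefore invertible in $\mathcal H(x,y)$. The other composite is invertible in the same way, using $--$. So $j(f)$ is a left adjoint, and $j$ extends to a functor $\Phi$ from $\mathrm{Adj}(C)$ to the completion of $\mathcal H$.

**Step 2: a free bifibration.** Fix $x\in C$. Let $P(w)=\mathrm{Fun}(Z_w,C)_x$ consist of the zigzags starting at $x$, and let $P=\operatorname{colim}_wP(w)$. It maps to $C$ by evaluation at the last cut. Computing the colimit over $\mathcal W_{*+}$ and over $\mathcal W_{*-}$ shows that $P$ is a bifibration with fibres $\mathcal H(x,y)$. We claim that it is free on the object $1_x$.

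Let $E\to C$ be a bifibration and let $e\in E_x$. Let $T_w(E,e)\subset\mathrm{Fun}(Z_w,E)_e$ be the full subcategory of zigzags whose positive arrows are cocartesian and whose negative arrows are cartesian. Lifting one arrow at a time shows that $T_w(E,e)\to P(w)$ is an equivalence. Evaluation at the last cut therefore defines a functor $t_e:P\to E$ over $C$. It is natural in $(E,e)$ and sends $1_x$ to $e$.

Every cocartesian arrow of $P$ comes from one in some $P(w)$ with $w\in\mathcal W_{*+}$. Its lift to $T_w(E,e)$ is invertible away from the last cut. Its last component is then cocartesian by cancellation. Thus $t_e$ preserves cocartesian arrows, and dually it preserves cartesian arrows.

It remains to see that $t_{1_x}\simeq\mathrm{id}_P$. Intersection of cuts is a functor $Z_w\times Z_w\to Z_w$, natural in $w$. It gives natural functors
$$P(w)\longrightarrow\mathrm{Fun}(Z_w,P)_{1_x},\qquad X\longmapsto\big(d\mapsto X(-\cap d)\big).$$
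Let $d\subset d'$ be consecutive cuts. The arrow between $X(-\cap d)$ and $X(-\cap d')$ comes from an arrow of $P(d')$ that is invertible away from the last cut. By Lemma 1 it is cocartesian or cartesian according to the sign of the last letter of $d'$. So the displayed functor lands in $T_w(P,1_x)$ and is a section of $T_w(P,1_x)\to P(w)$. Its value at the last cut is the structure map $P(w)\to P$. Hence $t_{1_x}\simeq\mathrm{id}_P$.

By naturality, $e\mapsto t_e$ is inverse to evaluation at $1_x$. This proves the claim.

**Step 3: $P$ is classified by $\mathcal H(x,j-)$.** A functor $C\to\mathrm{Cat}$ is equivalently a module over the Segal space $C_\bullet$. For a cocartesian fibration, the $n$th term of this module is the category of cocartesian lifts of $n$-simplices of $C$.

For $P(w)$ with $w\in\mathcal W_{*+}$, Lemma 1 identifies this term with $F(w|+|\cdots|+)_x$, where $n$ letters have been added. The simplicial structure comes from the action of the monoid $(+)$ on $w$ that merges it with the last letter. The structure maps of the colimits therefore give simplicial maps
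$$F(w|+|\cdots|+)_x\longrightarrow\{x\}\times_{\mathcal H_0}\mathcal H_{1+n}\times_{\mathcal H_n}C_n,$$
natural in $w\in\mathcal W_{*+}$. The target is the module of $\mathcal H(x,j-)$. After taking the colimit over $w$, this map is an equivalence on each fibre.

**Step 4.** By (F3) and the $2$-categorical Yoneda lemma, the bifibration classified by $\mathrm{Adj}(C)(x,-)$ is also free on $1_x$. The functor $\Phi$ induces a map of bifibrations from it to $P$ that preserves $1_x$, and this map is therefore an equivalence. So $\Phi$ is fully faithful. It is also essentially surjective. ∎

## 4. Proof of Theorem A

Let $\mathcal M$ be the category of nondecreasing equivariant maps $J\to I$, where $J\in\mathcal W_\circ$ and $I\in\Lambda_\infty$. Morphisms are commuting squares. An object is a circle with marked points and a word on each arc. Let $F_\circ(J\to I)\subset G(J)$ be the wide subcategory of transformations invertible at the marked points, that is, at the cuts pulled back from $I$.

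The projection $\mathcal M\to\Lambda_\infty$ is a cocartesian fibration with fibres $\mathcal W^{I/\mathbb Z}$. Restricting to finite intervals of the cover and then taking $\mathbb Z$-fixed points gives natural maps $F_\circ(J\to I)\to\mathcal H(I)$. By (F2), they exhibit $\mathcal H(I)$ as the colimit over the fibre. Proposition 2 now gives
$$\int_{S^1}\mathrm{Adj}(C)\simeq\operatorname*{colim}_{\mathcal M}F_\circ\xrightarrow{\ u\ }\operatorname*{colim}_{\mathcal M}G\xrightarrow{\ v\ }L(C).$$
These functors are natural in $C$ and equivariant by (E).

The projection $\mathcal M\to\mathcal W_\circ$ is a cartesian fibration. Its fibre over a nonempty word has an initial object. Its fibre over $\emptyset$ is $\Lambda_\infty$, which is weakly contractible. So $v$ is an equivalence by (F1).

To treat $vu$, we adapt the Dennis–Waldhausen bisimplicial proof of Morita invariance. For $p,q\ge-1$, not both $-1$, mark points $x_0,\dots,x_p,y_0,\dots,y_q$ in cyclic order. Let $A_{p,q}$ be the colimit, over all choices of words on the arcs, of the subcategory of $G(J)$ of transformations invertible at the points $x_i$. Forgetting and doubling marked points gives a bisimplicial object, augmented in each direction. We obtain a commutative square
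$$\begin{array}{ccc}|A_{\bullet,\bullet}|&\longrightarrow&|A_{-1,\bullet}|\\ \downarrow&&\downarrow{\scriptstyle v}\\ |A_{\bullet,-1}|&\xrightarrow{\ vu\ }&L(C).\end{array}$$
It suffices to show that the left and top maps are equivalences.

*The left map.* Fix $p\ge0$. The diagram defining $A_{p,q}$ depends on the $q+2$ words between $x_p$ and $x_0$ only through their concatenation. The augmented simplicial category $\mathcal W^{\bullet+2}\to\mathcal W$ has an extra degeneracy over $\mathcal W$, which inserts an empty word. Hence $|A_{p,\bullet}|\simeq A_{p,-1}$.

*The top map.* Fix $q\ge0$ and the words between $y_0$ and $y_q$. Let $K\to C\times C$ be the category of diagrams on that part of the circle, evaluated at its ends. If $w=w_0\cdots w_{p+1}$ is the word on the remaining part, then
$$G(J)=K\times_{C\times C}\mathrm{Fun}(Z_w,C).$$
By finality we may take $w_0\in\mathcal W_{-*}$ and $w_{p+1}\in\mathcal W_{*+}$ when $p\geq 0$, and $w\in\mathcal W_{-+}$ when $p=-1$. These restrictions are compatible with the simplicial operators.

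By Lemma 1, all terms are now cocartesian fibrations over $K$, and all maps preserve cocartesian arrows. By (F2) we may check on fibres that the augmentation is a colimit. Over a point of $K$ with end values $y,y'$, the augmented simplicial object is
$$\operatorname*{colim}_{(c_0,\dots,c_p)\in(C^\simeq)^{p+1}}\mathcal H(y,c_0)\times\cdots\times\mathcal H(c_p,y')\longrightarrow\mathcal H(y,y').$$
It has an extra degeneracy, which inserts $1_y$. Taking the colimit over the fixed words gives $|A_{\bullet,q}|\simeq A_{-1,q}$. ∎

## 5. Mapping spaces

Let $\Omega=\mathbb Q\cup(\mathbb Q+\sqrt2)\subset\mathbb R$. Declare the rational numbers to be positive letters and the others negative, and let $\tau(t)=t+1$. Then $\Omega$ is the filtered union of its cyclic subwords $K$, and every cyclic word embeds in it. Put
$$G(\Omega)=\operatorname*{colim}_{K\subset\Omega}G(K).$$
Each functor $G(K)\to G(\Omega)$ is fully faithful.

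For $K$ a cyclic word or $\Omega$, order the set $\mathrm{Hom}(J,K)$ of morphisms by
$$\psi\preceq\psi'\iff\begin{cases}\psi'(j)\le\psi(j)&\text{for all positive letters }j,\\ \psi'(j)\ge\psi(j)&\text{for all negative letters }j.\end{cases}$$
Composition is monotone in both variables. If $\psi\preceq\psi'$, then $\psi^{-1}c\preceq\psi'^{-1}c$ for every cut $c$. We therefore have functors $G(J)\times\mathrm{Hom}(J,K)\to G(K)$. They are strictly associative and unital if we model $C$ by a quasicategory and $Z_J$ by the ordinary category $\widetilde Z_J\rtimes\mathbb Z$.

A *box* is a subposet of $\mathrm{Hom}(J,\Omega)$ defined by requiring each $\psi(j)$ to lie in a prescribed real interval.

**Lemma 3.** A nonempty box is weakly contractible. So is the subposet of injective maps in a box, if it is nonempty.

*Proof.* We use the classical argument that a connected topological semilattice is weakly contractible. Call the poset $B$. It is closed under pointwise minimum and maximum, and both operations are monotone for $\preceq$.

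First let $l\le u$ pointwise, with $l,u\in B$. The maps $t_k=l+\frac kN(u-l)$, for $0\le k\le N$, lie in $B$, since $u-l$ takes rational values. Let $s_k$ agree with $t_{k+1}$ on positive letters and with $t_k$ on negative letters. The gaps of $t_k$ between adjacent letters of opposite sign have a positive lower bound independent of $k$ and $N$. So $s_k\in B$ for large $N$. The relations $t_k\succeq s_k\preceq t_{k+1}$ then connect $l$ to $u$.

Now let $S\subset B$ be finite and nonempty, with pointwise minimum $l$ and maximum $u$. The zigzag from $u$ to $l$ gives a zigzag of natural transformations between the maps $\min(-,u)$ and $\min(-,l)$ from $S$ to $B$. The first is the inclusion and the second is constant. ∎

**Lemma 4.** For every $\theta:J\to J'$, the functor $\theta^*:\mathrm{Hom}(J',\Omega)\to\mathrm{Hom}(J,\Omega)$ is final. The injective maps are final in $\mathrm{Hom}(J,\Omega)$.

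*Proof.* The comma posets are of the kinds in Lemma 3, so it suffices to show that they are nonempty. Any $\psi$ lies below an injective map: move the positive letters slightly left and the negative ones slightly right. This proves the second claim.

For the first claim we may assume that $\theta$ is injective or surjective. If it is injective, extend the injective map just constructed, using the density of both signs. If it is surjective, let $\psi'(j')$ be the minimum of $\psi(\theta^{-1}j')$ for positive $j'$ and the maximum for negative $j'$. Then $\psi'\theta\succeq\psi$. ∎

**Lemma 5.** For every $J$, we have $\operatorname{colim}_{K\in\mathcal W_\circ}\mathrm{Hom}(J,K)\simeq *$ in $\mathrm{Cat}$.

*Proof.* The functor from simplicial spaces to $\mathrm{Cat}$ preserves colimits. So it suffices to show that the colimit of the sets of $k$-simplices is contractible for each $k$. This colimit is the classifying space of the category of tuples
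$$(K;\ \psi_0\preceq\cdots\preceq\psi_k:J\to K).$$
Replacing $K$ by the union of the images is right adjoint to the inclusion of the jointly surjective tuples. We may therefore restrict to those. The case $J=\emptyset$ is then trivial.

Suppose that $J$ contains both signs. Let $r<r'$ lie in consecutive maximal runs of equal sign. For all $a,b$ we have
$$\psi_a(r)\le\psi_e(r)<\psi_e(r')\le\psi_b(r'),$$
where $e=0$ if $r$ is positive and $e=k$ if $r$ is negative. So $K$ is the ordered union of the images of the runs. The constant tuple at the map collapsing each run to one letter is therefore a terminal object.

Suppose that $J$ has only one sign. A jointly surjective tuple is then an equivariant monotone surjection from $D=J\times[k]$ onto a paracyclic set, with the order of $[k]$ reversed if the sign is positive. Let $V$ be the nonempty convex set of equivariant monotone maps $t:D\to\mathbb R$, modulo addition of constants. The hyperplanes $t(d)=t(d')$ form an affine braid arrangement, which triangulates $V$. The open simplex containing $t$ corresponds to the surjection $D\to t(D)$, and its faces correspond to further quotients. Our category is thus equivalent to the opposite of the face poset of this triangulation, and is weakly contractible. ∎

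**Proposition 6.** Let $I\subset\Omega$ be a cyclic subword, $X\in G(I)$ and $Y\in G(J)$. Naturally in $Y$,
$$\mathrm{Map}_{L(C)}(X,Y)\simeq\operatorname*{colim}_{\psi\in\mathrm{Hom}(J,\Omega)}\mathrm{Map}_{G(\Omega)}(X,\psi_*Y).$$
On each term, this equivalence is induced by the canonical functor $\pi:G(\Omega)\to L(C)$.

*Proof.* By an extra degeneracy, $G(K)$ is naturally the realization of the bar construction
$$[n]\mapsto\coprod_{J_0,\dots,J_n}G(J_0)\times\mathrm{Hom}(J_0,J_1)\times\cdots\times\mathrm{Hom}(J_n,K).$$
Take the colimit over $K\subset\Omega$. This gives $G(\Omega)=|V_\bullet|$, where $V_n$ has last factor $\mathrm{Hom}(J_n,\Omega)$.

Take instead the colimit over $K\in\mathcal W_\circ$. By Lemma 5 this gives $L(C)=|U_\bullet|$, where $U_n$ has the last factor omitted. The functor $\pi$ is the realization of the projections $\pi_n:V_n\to U_n$.

It follows that $\pi^*:\mathrm{Fun}(L(C),\mathcal S)\to\mathrm{Fun}(G(\Omega),\mathcal S)$ is the limit of the functors $\pi_n^*$. The left adjoint $\pi_{n!}$ takes the colimit over the last factor. For a simplicial operator $a:[m]\to[n]$, the Beck–Chevalley map $\pi_{n!}a^*\to a^*\pi_{m!}$ is pointwise the map of colimits induced by
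$$\theta^*:\mathrm{Hom}(J_n,\Omega)\to\mathrm{Hom}(J_{a(m)},\Omega)$$
for some $\theta:J_{a(m)}\to J_n$. It is an equivalence by Lemma 4.

When all Beck–Chevalley maps are equivalences, the left adjoint of a limit of functors is computed termwise [HA, 4.7.4.18]. In degree zero this says
$$(\pi_!N)(Y)\simeq\operatorname*{colim}_\psi N(\psi_*Y)\qquad\text{for every }N:G(\Omega)\to\mathcal S .$$
Apply this to $N=\mathrm{Map}(X,-)$. Then $\pi_!N=\mathrm{Map}(\pi X,-)$, and the unit $N\to\pi^*\pi_!N$ is given by applying $\pi$. ∎

### Proof of Theorem B

Taking $I=J=\emptyset$ in Proposition 6 proves full faithfulness. Every object of $L(C)$ comes from some $G(J)$, and every cyclic word embeds in a nonempty alternating one. So every object is represented by a crown.

We next compute the terms in Proposition 6. Choose a cyclic subword $K\subset\Omega$ containing $I$ and $\psi(J)$, and let $\iota:I\to K$ be the inclusion. Put $M(p,q)=\mathrm{Map}_C(X_p,Y_q)$, a functor on $\widetilde Z_I^{op}\times\widetilde Z_J$. The end formula for natural transformations gives
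$$\mathrm{Map}_{G(\Omega)}(X,\psi_*Y)=\Big(\int_{c\in\widetilde Z_K}M(\iota^{-1}c,\psi^{-1}c)\Big)^{h\mathbb Z}.$$
As a functor of $M$, this end is corepresented by the coend
$$(p,q)\mapsto\int^c\mathrm{Map}(p,\iota^{-1}c)\times\mathrm{Map}(\psi^{-1}c,q)=\big|\{c:\ p\preceq\iota^{-1}c,\ \psi^{-1}c\preceq q\}\big|.$$
The set on the right consists of consecutive cuts, so it is empty or weakly contractible. Let $R(\psi)$ be the set of pairs $(p,q)$ for which it is nonempty. Then
$$\mathrm{Map}_{G(\Omega)}(X,\psi_*Y)\simeq\Big(\lim_{R(\psi)}M\Big)^{h\mathbb Z}.$$
The corepresenting functors are subterminal, so maps between them are unique. The identification is therefore coherent in $K$, in $\psi$ and in the action of $\mathbb Z$.

Now let $X$ and $Y$ be crowns. Let $a_i<a_i'$ be the positive and negative letters on either side of the peak $i$ of $X$. Let $b_j<b_j'$ be the images under $\psi$ of the corresponding letters of $Y$. Represent cuts of $K$ by real numbers outside $K$. The two conditions on $c$ say that it lies in the intervals
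$$(a_{\lfloor p\rfloor},a'_{\lceil p\rceil})\qquad\text{and}\qquad(b'_{\lceil q\rceil-1},b_{\lfloor q\rfloor+1}).$$
These intervals meet exactly when $(p,q)\in R(\alpha_\psi,\beta_\psi)$, where
$$\alpha_\psi(i)=\max\{j:b_j\le a_i\},\qquad\beta_\psi(i)=\min\{j:a_i'\le b_j'\}.$$
We have $\alpha_\psi\le\beta_\psi$, because $b_j\le a_i$ implies $b'_{j-1}<a_i'$. Increasing $\psi$ shrinks the interval $[\alpha_\psi,\beta_\psi]$.

It remains to show that $\psi\mapsto[\alpha_\psi,\beta_\psi]$ is final. The comma poset at $[\alpha,\beta]$ is the box
$$\{\psi:\ b_{\alpha(i)}\le a_i\text{ and }a_i'\le b'_{\beta(i)}\text{ for all }i\}.$$
This box is nonempty. For $j$ in the image of $\alpha$, take $b_j=\min a_i$ and $b_j'=\max a_i'$ over $i\in\alpha^{-1}(j)$, and place the remaining letters by density. Lemma 3 completes the proof. ∎

## 6. Calculations

### 6.1. The walking adjunction

Let $C=[1]$. Send $X\in G(J)$ to the ordered $\mathbb Z$-set of components of $X^{-1}(1)\subset\widetilde Z_J$. This set is empty, paracyclic, or a point. It is unchanged by morphisms of cyclic words, so we obtain an equivariant functor $L([1])\to\Lambda_\infty^{\triangleleft\triangleright}$.

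By Proposition 6 and Lemma 3, the constant diagram $0$ is initial and receives no maps from other objects. Dually, the constant diagram $1$ is terminal and has no maps to other objects. After deleting identities, every other object is a crown $X_m$ with peaks $1$ and valleys $0$.

For $X_m$ and $X_n$, the limit in Theorem B is empty if $R(\alpha,\beta)$ contains a pair (peak, valley), and is a point otherwise. So it is a point exactly when $\alpha=\beta$. Thus $\mathrm{Map}(X_m,X_n)$ is the set $\Lambda(m,n)$, and $\alpha$ is the induced map on peaks. Our functor is therefore an equivalence, which recovers [AF, Theorem 1.1].

### 6.2. Quivers and the walking dual

Let $C$ be the free category on a quiver $Q$. Every object of $L(C)$ is represented by a vertex, or by a cyclic zigzag of arrows of $Q$. Given two such objects $X$ and $Y$, place their letters periodically on the bottom and top edges of a strip.

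An *annular diagram* from $X$ to $Y$ is a periodic noncrossing perfect matching of these letters. Matched letters must carry the same arrow of $Q$, and each pair must be one of the following:

- a through-strand joining letters of equal sign;
- a bottom arc with signs $(-,+)$ from left to right;
- a top arc with signs $(+,-)$ from left to right.

If there are no through-strands, the data also include a path in $Q$ from the vertex labelling the region above the bottom arcs to the vertex labelling the region below the top arcs. We draw this path as a family of essential circles.

Such diagrams are familiar for ordinary monoidal categories [MS]. The following result shows that they describe the whole $\infty$-category.

**Corollary 7.** For $C$ free on $Q$, the $\infty$-category $\int_{S^1}\mathrm{Adj}(C)$ is the ordinary category of annular diagrams under stacking. The quiver with one loop gives $\int_{S^1}\mathsf{Dual}$. In particular, the unit there has endomorphism monoid $\mathbb N$.

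*Proof.* By Lemma 4 we may use only injective $\psi$ in Proposition 6. A transformation $\xi:X\to\psi_*Y$ assigns a path $\xi_s$ in $Q$ to each real number $s$ that is not the position of a letter. List its arrows from bottom to top on the vertical line at $s$.

By unique factorization of paths, naturality says that crossing a letter adds or removes its label at the corresponding end of this list. Following the entries as $s$ varies gives noncrossing strands. Each is a graph over an interval, or a vertical segment between two coincident letters. No strand is half-infinite, since infinitely many of its translates would then meet one vertical line. We obtain an annular diagram whose through-strands, from $i$ to $j$, satisfy
$$\psi(j)\le i\ \text{ if positive},\qquad\psi(j)\ge i\ \text{ if negative}.\tag{$*$}$$

Conversely, a diagram and a map $\psi$ satisfying $(*)$ determine a unique $\xi$. The path $\xi_s$ lists, in vertical order, the circles and the strands whose ends lie on opposite sides of $s$.

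Increasing $\psi$ prolongs strands along the top edge and does not change the diagram. So the colimit in Proposition 6 is the disjoint union, over all diagrams, of the classifying spaces of the posets of injective maps satisfying $(*)$. Each of these posets is nonempty: put $\psi(j)=i$ on through-strands and extend by density. Each is therefore weakly contractible by Lemma 3. Finally, composing transformations concatenates the paths $\xi_s$, which stacks the diagrams. ∎

### 6.3. Endomorphisms

**Corollary 8.** For endomorphisms $f$ and $g$ in any $\infty$-category $C$,
$$\mathrm{Map}(\langle f\rangle,\langle g\rangle)\simeq\operatorname{colim}\big(N\xrightarrow{g\circ-}N\xrightarrow{g\circ-}\cdots\big),\qquad N=\mathrm{Map}_{\mathrm{Fun}(B\mathbb N,C)}(f,g).$$
If $C$ is an ordinary category, then $\langle f\rangle\simeq\langle g\rangle$ if and only if $f$ and $g$ are shift equivalent. This means that there are morphisms $r,s$ and an integer $k\geq0$ with $rf=gr$, $sg=fs$, $sr=f^k$ and $rs=g^k$.

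*Proof.* Take $I=J=\mathbb Z\subset\Omega$. Then $\mathrm{Hom}(J,\Omega)=(\mathbb Q,\ge)$, in which the nonpositive integers are final. This gives the formula.

By the formula, $g$ acts invertibly on $\langle g\rangle$. For ordinary $C$, every morphism $\langle f\rangle\to\langle g\rangle$ has the form $g^{-k}r$ with $r\in N$, and two elements of $N$ become equal exactly when some power of $g$ equalizes them. The criterion follows. ∎

### 6.4. Higher homotopy

Let $C$ be the category of finite pointed sets. Let $X$ be the $1$-crown with peak $S^0$ and valley $*$, and let $Y$ be the $1$-crown with peak $*$ and valley $S^0$.

Here $\Lambda(1,1)=\mathbb Z$, and the term at $[\alpha,\beta]$ is a set with $2^{\beta-\alpha}$ elements. The intervals of length at most one are final, since those contained in a given interval form the face poset of a segment. So $\mathrm{Map}(X,Y)$ is the graph with vertex set $\mathbb Z$ and two edges between consecutive vertices. In particular, $\int_{S^1}\mathrm{Adj}(C)$ need not be an ordinary category when $C$ is one.

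## 7. Traces

### Proof of Theorem C

Define $\mathrm{tr}$ using Theorem A and the counit $\mathrm{Adj}(\mathcal B^L)\to\mathcal B$:
$$\mathrm{Fun}(S^1,\mathcal B^L)\longrightarrow L(\mathcal B^L)\simeq\int_{S^1}\mathrm{Adj}(\mathcal B^L)\longrightarrow\int_{S^1}\mathcal B .$$
This functor is natural and equivariant. It extends the canonical map, because the map $F_\circ(\emptyset\to I)=\mathrm{Map}(S^1,C^\simeq)\to\mathcal H(I)$ of §4 is induced by the degeneracy maps.

For uniqueness, let $A$ be a space. We first claim that restriction to objects is an equivalence
$$\mathrm{Nat}\big(\mathrm{Fun}(A,-),\mathrm{Fun}(S^1,-)\big)\simeq\mathrm{Map}(S^1,A),\tag{1}$$
where the functors are endofunctors of $\mathrm{Cat}$. By Rezk nerves and the Yoneda lemma, the left side is the space of cosimplicial maps $S^1\times[\bullet]\to A\times[\bullet]$. The component into $A$ is a map $S^1\to A$, since $[0]$ is terminal in $\Delta$. The component into $[\bullet]$ is unique, since the cosimplicial category $[\bullet]$ has only the identity endomorphism. This proves (1).

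The adjunction $\mathrm{Adj}\dashv(-)^L$ and Theorem A give
$$\mathrm{Nat}\Big(\mathrm{Fun}(A,(-)^L),\int_{S^1}\Big)\simeq\mathrm{Nat}\big(\mathrm{Fun}(A,-),L\big),$$
compatibly with restriction to objects.

Take $A=S^1$. An extension of the canonical map sends all objects into $\mathrm{Fun}(S^1,C)$, which is a full subcategory of $L(C)$ by Theorem B. The space of extensions is therefore the fibre of (1) over the identity, which is contractible. The space of equivariant extensions is its space of homotopy $\mathbb T$-fixed points, which is also contractible.

Take $A=*$. We have $L(*)\simeq *$, since $\mathcal W_\circ$ has an initial object. By naturality for functors $*\to C$, every natural transformation $C\to L(C)$ lands in the same full subcategory. By (1), the space of these transformations is $\mathrm{Map}(S^1,*)\simeq *$.

Finally, let $f:x\to y$. Write a $1$-crown as a pair (valley, peak). The induced map of constant $1$-crowns factors as $(x,x)\to(x,y)\to(y,y)$. Cutting the circle at the valley identifies the first map with the unit of §3. Cutting it at the peak identifies the second with the counit. ∎

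### Consequences

**All natural symmetries.** Suppose a monoid acts naturally on the functor $\int_{S^1}$. Homotopy fixed points of a contractible space are contractible. So Theorem C(2) shows that $\mathcal B^L\to\int_{S^1}\mathcal B$ has a unique natural lift to the fixed points. This applies to the action of the Witt monoid $\mathbb T\rtimes\mathbb N^\times$ constructed in [AMR]. Their unstable cyclotomic trace, defined on the space of objects, thereby extends to the whole $\infty$-category $\mathcal B^L$.

**Monoidal categories.** Let $\mathcal X$ be a monoidal $\infty$-category, and let $\mathcal X^d$ be its space of objects admitting right duals. Apply Theorem C(1) to the delooping of $\mathcal X$ and take endomorphisms of the constant loop. This gives a $\mathbb T$-equivariant map of $E_1$-monoids
$$\mathrm{Map}(S^1,\mathcal X^d)\longrightarrow\mathrm{End}_{\int_{S^1}\mathcal X}(\mathbb 1).$$
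If $\mathcal X$ is symmetric monoidal, we can compose with the invariant functor $\int_{S^1}\mathcal X\to\mathcal X$. The result is an invariant trace whose value on a constant loop is $\epsilon\circ\eta$. This is the Toën–Vezzosi statement proved in [AF].
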